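# Liouville equation under perturbation: asymptotics for all times and the breaking time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Liouville equation with a small quasilinear perturbation and large localized data. We construct a global entropy solution and prove that it differs from a two-scale expression by $O(\varepsilon)$ uniformly in time, before and after shocks form. The expression contains a drift of the background that is missing from Kalyakin's formal solution. We also find the lifespan of the smooth solution up to a bounded error.

---

We consider the Cauchy problem
$$
\partial_t^2u-\partial_x^2u+8e^u=\varepsilon\big[\partial_xF_1(\partial_xu,\partial_tu)+\partial_tF_2(\partial_xu,\partial_tu)\big],\qquad 0<\varepsilon\ll1,\tag{0.1}
$$
$$
u|_{t=0}=\psi_0(x),\qquad \partial_tu|_{t=0}=\psi_1(x),\qquad x\in\mathbb R.\tag{0.2}
$$
Here $F_1(p,q),F_2(p,q)$ are arbitrary $C^\infty$ functions. The data may be large, and we assume only that
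$$
\psi_0,\psi_1\in L^1(\mathbb R),\qquad \psi_0',\psi_1\in BV(\mathbb R).\tag{0.3}
$$

The unperturbed solution $\phi$ splits at large times into two waves $A^0_\pm(s^\pm)$, $s^\pm=x\pm t$, on the background $-4t$. Kalyakin [1] found formally that the perturbation deforms these waves in the slow time $\tau=\varepsilon t$ according to
$$
\pm2\partial_\tau A_\pm=H_\pm(\partial_sA_\pm),\qquad A_\pm(s,0)=A^0_\pm(s),\tag{0.4}
$$
$$
H_\pm(B)=(F_1\pm F_2)(B,-4\pm B)-(F_1\pm F_2)(0,-4).
$$
We take $A_\pm$ to be the viscosity solutions of (0.4), which exist for all $\tau\ge0$.

Two further objects are needed. The first is the root $q_\varepsilon$ near $-4$ of
$$
\int_0^{q_\varepsilon}z\,\big(1-\varepsilon\partial_qF_2(0,z)\big)\,dz=8.\tag{0.5}
$$
It has the expansion
$$
q_\varepsilon=-4+\kappa\varepsilon+O(\varepsilon^2),\qquad \kappa=F_2(0,-4)-\frac14\int_{-4}^0F_2(0,z)\,dz .
$$
The second is the pair of solutions $Q_\pm(B)$, with $Q_\pm'=\pm1+O(\varepsilon)$, of
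$$
Q'\,\frac{d}{dB}\big[Q-\varepsilon F_2(B,Q)\big]=1+\varepsilon\frac d{dB}F_1(B,Q),\qquad Q(0)=q_\varepsilon.\tag{0.6}
$$
Write $Q_\pm=q_\varepsilon\pm B\pm\frac\varepsilon2H^\varepsilon_\pm(B)$. Expanding (0.6) gives $H^\varepsilon_\pm=H_\pm+O(\varepsilon)$ on bounded intervals. Let $A^\varepsilon_\pm$ be the viscosity solutions of (0.4) with $H^\varepsilon_\pm$ in place of $H_\pm$, and put
$$
\mathcal U^\varepsilon=\phi+(q_\varepsilon+4)t+\sum_\pm\big[A^\varepsilon_\pm(s^\pm,\varepsilon t)-A^0_\pm(s^\pm)\big],
$$
$$
\mathcal U=\phi+\kappa\varepsilon t+\sum_\pm\big[A_\pm(s^\pm,\varepsilon t)-A^0_\pm(s^\pm)\big].
$$

**Results.**

1. *For small $\varepsilon$ the problem has a global entropy solution, and $|u-\mathcal U^\varepsilon|\le C\varepsilon$ for all $x\in\mathbb R$ and all $t\ge0$.*
2. *With the original Hamiltonians, $|u-\mathcal U|\le C(\varepsilon+\varepsilon^2t)$.*
3. *For smooth data this solution is classical until a time $T_\varepsilon=\tau_*/\varepsilon+O(1)$, where $\tau_*$ is the breaking time of (0.4). If $\tau_*=\infty$, then $T_\varepsilon\ge c\varepsilon^{-2}$.*

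The construction in [1] is formal, covers a finite interval of $\tau$ before breaking, and assumes a spectral condition on the data. (I have not seen the text of the related paper [2].) I know of no earlier remainder estimate for (0.1).

The closest rigorous results concern weakly nonlinear geometric optics. DiPerna and Majda [3] and Chen, Xiang and Zhang [4] obtained time-uniform bounds for small, compactly supported data. Their systems have no source, and each field is genuinely nonlinear or linearly degenerate. None of these assumptions holds here. Lifespan asymptotics for small solutions of systems without a source are treated in [5, Ch. 4].

We split off the exponential term by fractional steps, as in [6, 7], and estimate errors through a Lipschitz semigroup, as in [4]. Uniqueness of the weak solution after $T_\varepsilon$ is not claimed. The estimates hold for every limit of the scheme.

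**Remark.** The drift $\kappa\varepsilon t$ is absent from [1] and cannot be omitted. Take $F_1=0$, $F_2=q$ and zero data. Then the $A_\pm$ are constant, $\phi=-2\ln\cosh2t$, and
$$
u=-2\ln\cosh\big(2t/\sqrt{1-\varepsilon}\big).
$$
At $t=\tau/\varepsilon$ we get $u-\phi\to-2\tau$, in agreement with $\kappa=-2$. This example also shows that the error orders in Results 1 and 2 are sharp.

Below, $\|\cdot\|$ is the $L^1$ norm in $x$ and $\|\cdot\|_{BV}=\sup|\cdot|+\mathrm{TV}$. Constants $C$ do not depend on $\varepsilon$, on $t$, or on the auxiliary parameters $\nu$ and $h$.

## 1. Unperturbed problem ($\varepsilon=0$) and the background

Put $\bar\phi=-2\ln\cosh2t$ and $v^0=\phi-\bar\phi$. The formula for $\phi$ used below is a form of the solution in [8]. No spectral condition is needed.

**Lemma 1.1.** *The function $\phi$ exists for all $t\ge0$, and*
$$
|v^0|\le C,\qquad \|v^0\|\le C(1+t),\qquad \|\nabla v^0\|+\|\nabla v^0\|_{BV}\le C.
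$$
*There are $B^0_\pm\in L^1\cap BV$ such that*
$$
\tfrac12(\partial_xv^0\pm\partial_tv^0)=B^0_\pm(s^\pm)+\rho_\pm,\qquad \|\rho_\pm\|_{BV}+\sup|\partial_x\rho_\pm|\le Ce^{-3t}.\tag{1.1}
$$

*Proof.* Let $\Phi(\xi,\eta)$ solve $\partial_\xi\Phi=K(\xi)\Phi$, $\Phi(\eta,\eta)=I$, where
$$
K=\begin{pmatrix}-\psi_1/4&e^{\psi_0/2}\\ e^{\psi_0/2}&\psi_1/4\end{pmatrix}.
$$
Since $\partial_\eta\Phi=-\Phi K(\eta)$ and $\det\Phi=1$,
$$
\partial_\xi\Phi_{11}\,\partial_\eta\Phi_{11}-\Phi_{11}\,\partial_\xi\partial_\eta\Phi_{11}=e^{(\psi_0(\xi)+\psi_0(\eta))/2}.
$$
Hence $\phi=\frac12[\psi_0(s^+)+\psi_0(s^-)]-2\ln\Phi_{11}(s^+,s^-)$ solves the problem.

For $\xi\ge\eta$ the entries of $\Phi$ are nonnegative. The functions $\sigma=\Phi_{11}+\Phi_{21}$ and $\theta=\Phi_{11}/\sigma$ satisfy
$$
|\partial_\xi\ln\sigma-1|\le|e^{\psi_0/2}-1|+\tfrac14|\psi_1|\in L^1,\qquad
\partial_\xi\theta=e^{\psi_0/2}(1-2\theta)-\tfrac12\psi_1\theta(1-\theta).
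$$
So $\ln\sigma=\xi-\eta+O(1)$, and $\theta$ stays above a positive constant. This gives $\phi=-4t+O(1)$, that is, $|v^0|\le C$.

The left side of (1.1), call it $y_\pm$, satisfies
$$
(\partial_t\mp\partial_x)y_\pm=\mp4e^{\bar\phi}(e^{v^0}-1),\qquad \partial_tv^0=y_+-y_-.
$$
Since $e^{\bar\phi}\le4e^{-4t}$, Gronwall's inequality gives $\|y_\pm\|\le C$ and $\|v^0\|\le C(1+t)$. The source is therefore $O(e^{-3t})$ in $L^1$ and in $BV$, so $y_\pm$ is bounded in $BV$. In particular $\partial_xv^0$ is bounded, and the $x$-derivative of the source is $O(e^{-4t})$. Integrating along characteristics to $t=\infty$ gives (1.1). ∎

We set $A^0_\pm(s)=\int_{-\infty}^sB^0_\pm$. Up to additive constants these are the waves of [1].

Let $\bar u(t)$ be the solution of (0.1) with zero data.

**Lemma 1.2.** *We have $e^{\bar u}+|\bar u'-q_\varepsilon|\le Ce^{-3t}$, $\ |\bar u-\bar\phi|\le C\varepsilon t$, and $|\bar u-\bar\phi-(q_\varepsilon+4)t|\le C\varepsilon$.*

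*Proof.* The equation is $(1-\varepsilon\partial_qF_2(0,\bar u'))\bar u''=-8e^{\bar u}$. It has the first integral $I(\bar u')+8e^{\bar u}=8$, where $I$ is the integral in (0.5) as a function of its upper limit. So $\bar u'$ decreases to $q_\varepsilon$, and $\bar u''=\frac12\bar u'^2-8+O(\varepsilon)$. Thus $\bar u'\le-3$ after a time independent of $\varepsilon$, which gives the first bound.

The difference $d=\bar u-\bar\phi$ has zero data and satisfies $|d''|\le Ce^{-3t}(|d|+\varepsilon)$. Hence $|d|\le C\varepsilon t$ and $|d''|\le C\varepsilon(1+t)e^{-3t}$. Since $d'(\infty)=q_\varepsilon+4$, the last bound follows. ∎

## 2. Problem without the exponential term

Put $p=\partial_xu$, $q=\partial_tu$, $m=q-\varepsilon F_2(p,q)$, $W=(p,m)$ and $e_2=(0,1)$. On bounded sets and for small $\varepsilon$, $q=q(W)$ is smooth and (0.1) becomes
$$
\partial_tW+\partial_xf(W)=-8e^ue_2,\qquad f(W)=-(m,p)+\varepsilon G(W),\qquad G=-(F_2,F_1).\tag{2.1}
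$$
By an *entropy solution* we mean a Lipschitz weak solution $u$ such that $\partial_t\eta(W)+\partial_x\zeta(W)\le-8e^u\partial_m\eta(W)$ for every smooth convex entropy $\eta$ with flux $\zeta$.

In this section we drop the right side of (2.1). Let $w_\pm=(p\pm m)/2$ and $|W|=|w_+|+|w_-|$. For $\varepsilon=0$ the evolution is the group $P_t:w_\pm(x)\mapsto w_\pm(x\pm t)$, an isometry of $L^1$.

We use two known results. They hold for any smooth system of conservation laws that is strictly hyperbolic near the origin, and for data that are small in $\|\cdot\|_{BV}$.

**(A)** (Bianchini and Bressan [9].) With the viscosity term $\nu\partial_x^2W$ the system generates a semigroup $S^\nu_t$. For a constant $L$ independent of $\nu$ and $t$,
$$
\mathrm{TV}(S^\nu_tU)\le L\,\mathrm{TV}(U),\qquad \|S^\nu_tU-S^\nu_tU'\|\le L\|U-U'\|.
$$
As $\nu\to0$, $S^\nu_t$ converges in $L^1_{loc}$ to a semigroup $S_t$ with the same bounds and a finite speed of propagation. Its trajectories satisfy the entropy inequalities and Liu's shock condition.

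**(B)** (Bianchini [10]; see [7] for the parametrization of waves.) For a step function with jumps at $x_1<x_2<\dots$, solve each Riemann problem. Number the families by increasing speed. Let $l_i$ be the $i$-th left eigenvector at the origin; then $l_i\cdot W$ is monotone across an $i$-fan. Let $\mu^i_\alpha$ be its variation across the $i$-fan from $x_\alpha$, viewed as a measure in the speed $\xi$. For suitable $c_1,c_2>0$ the functional
$$
\Upsilon_0=\sum_{i,\alpha}|\mu^i_\alpha|+c_1\sum_{i>j,\ \alpha<\beta}|\mu^i_\alpha||\mu^j_\beta|+c_2\sum_{i,\alpha,\beta}\iint|\xi-\xi'|\,d\mu^i_\alpha(\xi)\,d\mu^i_\beta(\xi')
$$
is comparable to TV and does not increase in the Glimm scheme. For a suitable sampling sequence this scheme converges in $L^1$ to $S_t$ ([11], with the proof completed in [12]).

Our data are large, so we first transfer these results to (2.1).

**Lemma 2.1.** *For every $M$ and all $\varepsilon\le\varepsilon_0(M)$, (A) and (B) hold for the flux $f$ and data with $\|U\|_{BV}\le M$. The constant $L$ and the comparison constants do not depend on $M$ or $\varepsilon$, and $c_1,c_2\to0$ as $\varepsilon\to0$.*

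*Proof.* Take a smooth function $\vartheta$ that vanishes on $(-\infty,0]$ and increases strictly on $[0,\infty)$. Put
$$
e(\delta)=\sum_{n\ge1}a_n\vartheta(\delta-1/n),\qquad \tilde F_j(y,\delta)=e(\delta)\,\delta\,F_j(y/\delta).
$$
Each term of these series is smooth for $|y|,|\delta|\le1$. Choose $a_n>0$ so small that the $n$-th terms have $C^n$ norm at most $2^{-n}$. Then $\tilde F_j$ is smooth and vanishes for $\delta\le0$. Also $e(0)=0$, and $e$ increases strictly for $\delta>0$.

The single system
$$
\partial_t(y_1,\ y_2-\tilde F_2,\ \delta)=\partial_x(y_2,\ y_1+\tilde F_1,\ 0)
$$
has speeds $-1,0,1$ at the origin, so (A) and (B) apply to it. For constant $\delta>0$ and $y=\delta\cdot(p,q)$ it is our system with $\varepsilon=e(\delta)$, and its first two conserved variables are $\delta W$. Since $\delta\to0$ as $\varepsilon\to0$, the data $(\delta U,\delta)$ are small. Dividing by $\delta$ proves the lemma; $c_1$ and $c_2$ acquire the factor $\delta$. ∎

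In these variables the wave strengths in (B) are measured by $w_\pm$. In the next two lemmas all functions have $BV$ norm at most $M$, and $\varepsilon\le\varepsilon_0(M)$.

**Lemma 2.2.** *If $\partial_tZ+\partial_xf(Z)-\nu\partial_x^2Z=\varrho$, then*
$$
\|Z(t)-S^\nu_tZ(0)\|\le2L\int_0^t\|\varrho\|\,dt'.\tag{2.2}
$$
*Moreover,*
$$
\|S_t(U+r)-S_tU-P_tr\|\le C_M\,\varepsilon t\,\big(\sup|r|\,\mathrm{TV}(U)+\mathrm{TV}(r)\big).\tag{2.3}
$$

*Proof.* For $h$ small compared with $\nu$, Duhamel's formula for the heat equation gives
$$
\|Z(a+h)-S^\nu_hZ(a)\|\le2\int_a^{a+h}\|\varrho\|\,dt'.
$$
Summing over a partition of $[0,t]$ and using (A) gives (2.2).

Now take $Z=S^\nu_tU+P^\nu_tr$, where $P^\nu_t$ is the linear viscous flow. Then $\varrho=\varepsilon\partial_x[G(Z)-G(S^\nu_tU)]$, so
$$
\|\varrho\|\le C_M\varepsilon\big(\sup|r|\,\mathrm{TV}(U)+\mathrm{TV}(r)\big).
$$
Apply (2.2) and let $\nu\to0$. ∎

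The next lemma controls the variation under repeated source steps; compare [7].

**Lemma 2.3.** *On functions that differ from a constant by an $L^1$ function there is a functional $\Upsilon$, comparable to TV, such that*
$$
\Upsilon(S_tU)\le\Upsilon(U),\qquad \Upsilon(U+r)\le\Upsilon(U)+C\|r\|_{BV}.
$$
*The constants do not depend on $M$.*

*Proof.* Let $\Upsilon(U)$ be the infimum of $\liminf\Upsilon_0(U_j)$ over sequences of step functions with $\|U_j-U\|\to0$. It is lower semicontinuous and comparable to TV. By (B), $\Upsilon(S_tU_j)\le\Upsilon_0(U_j)$, and (A) then gives the first inequality.

It suffices to prove the second inequality for $\Upsilon_0$ and step functions $U,r$. At a jump $x_\alpha$ of either function, let $U_\alpha,r_\alpha$ be the Riemann data. Put $R=S_1U_\alpha$ and $R'=S_1(U_\alpha+r_\alpha)$. By (2.3),
$$
\|R'-R-P_1r_\alpha\|+\mathrm{TV}(r_\alpha)\le\beta_\alpha:=\mathrm{TV}(r_\alpha)+C_M\varepsilon\big(\sup|r|\,\mathrm{TV}(U_\alpha)+\mathrm{TV}(r_\alpha)\big).
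$$
For small $\varepsilon$ we have $\sum_\alpha\beta_\alpha\le2\|r\|_{BV}$.

The two fans lie within $O(\varepsilon)$ of $\xi=\mp1$. Let $\varphi$ be a test function with $|\varphi|+|\varphi'|\le1$. Cut it off near one fan and integrate by parts. This shows that the integrals of $\varphi$ against $\partial_\xi w_\pm(R)$ and $\partial_\xi w_\pm(R')$ over that fan differ by at most $C\beta_\alpha$.

Each of these two measures has one sign on the fan. If the signs agree, the same bound holds for their absolute values. If they differ, the choice $\varphi=1$ bounds both masses by $C\beta_\alpha$.

The kernels in $\Upsilon_0$ are bounded and Lipschitz. Hence $\Upsilon_0$ changes by at most $C(1+(c_1+c_2)M)\sum_\alpha\beta_\alpha$, and $(c_1+c_2)M\le1$ for small $\varepsilon$. ∎

Put
$$
W_\infty=\big(0,\ q_\varepsilon-\varepsilon F_2(0,q_\varepsilon)\big),\qquad \hat W=(B^0_++B^0_-,\ B^0_+-B^0_-).
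$$

**Lemma 2.4.** *For all $t\ge0$, the first component of $S_t(W_\infty+\hat W)$ differs from $\sum_\pm\partial_sA^\varepsilon_\pm(s^\pm,\varepsilon t)$ by at most $C\varepsilon$ in $L^1$.*

*Proof.* Let $\Gamma_\pm(B)=\big(B,\ Q_\pm-\varepsilon F_2(B,Q_\pm)\big)-W_\infty$. Equation (0.6) says that
$$
f'(W_\infty+\Gamma_\pm)\,\Gamma_\pm'=-Q_\pm'\,\Gamma_\pm'.
$$
Also $\Gamma_\pm=(B,\pm B)+O(\varepsilon B)$ and $\Gamma_\pm''=O(\varepsilon)$.

Let $b_\pm$ solve
$$
\partial_tb_\pm=\partial_xQ_\pm(b_\pm)+\nu\partial_x^2b_\pm,\qquad b_\pm|_{t=0}=B^0_\pm.
$$
Their $L^1$ norms, sup norms and variations do not increase. The function $Z=W_\infty+\Gamma_+(b_+)+\Gamma_-(b_-)$ has the residual
$$
\varrho=\sum_\pm\Big\{\big[f'(Z)-f'(W_\infty+\Gamma_\pm)\big]\Gamma_\pm'\,\partial_xb_\pm-\nu\,\Gamma_\pm''\,(\partial_xb_\pm)^2\Big\}.
$$
Therefore
$$
|\varrho|\le C\varepsilon\sum_\pm\big(|b_\mp||\partial_xb_\pm|+\nu(\partial_xb_\pm)^2\big).
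$$

The energy identity gives $\nu\iint(\partial_xb_\pm)^2\,dx\,dt\le\frac12\int(B^0_\pm)^2dx$.

For the other term we use the transversality estimate [9, Lemma 7.1]. If $z,\tilde z$ solve equations $\partial_tz+\partial_x(\lambda z)=\nu\partial_x^2z$ with $\inf\tilde\lambda-\sup\lambda\ge1$, then
$$
\iint|z\tilde z|\,dx\,dt\le\|z(0)\|\,\|\tilde z(0)\|.
$$
Both $b_\pm$ and $\partial_xb_\pm$ solve such equations with speeds $\mp1+O(\varepsilon)$. Hence $\iint|b_\mp||\partial_xb_\pm|\le\|B^0_\mp\|\,\mathrm{TV}(B^0_\pm)$.

We conclude that $\int_0^\infty\|\varrho\|\,dt\le C\varepsilon$. Also $\|Z(0)-W_\infty-\hat W\|\le C\varepsilon$. Apply (2.2) and (A), and let $\nu\to0$. The primitives $\int_{-\infty}^xb_\pm$ converge to the viscosity solutions $A^\varepsilon_\pm(s^\pm,\varepsilon t)$, and $b_\pm$ converge to their derivatives. ∎

## 3. Perturbed problem ($\varepsilon\ne0$)

We seek $u=\bar u+v$. Let $\bar W(t)$ be the state corresponding to $\bar u$, and put
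$$
\ell=\sup|v^0|+2\|B^0_+\|+2\|B^0_-\|+1.
$$
Choose a smooth bounded function $\chi$ with bounded derivative and $\chi(v)=e^v$ for $|v|\le\ell$. We replace $e^v$ by $\chi(v)$ and check at the end that this changes nothing.

Fix a step $h\le\varepsilon$. Put $t_n=nh$ and $E_n=8\int_{t_n}^{t_{n+1}}e^{\bar u}dt$, so that $\bar W(t_{n+1})=\bar W(t_n)-E_ne_2$. Start from
$$
W_0=\big(\psi_0',\ \psi_1-\varepsilon F_2(\psi_0',\psi_1)\big),\qquad v^h(0)=\psi_0.
$$
For $t_n\le t<t_{n+1}$ define
$$
W^h(t)=S_{t-t_n}W_n,\qquad \partial_tv^h=q(W^h)-q(\bar W(t_n)),
$$
and then
$$
W_{n+1}=S_hW_n-E_n\,\chi\big(v^h(t_{n+1})\big)\,e_2.\tag{3.1}
$$
The source step does not change the first component $p^h$, and $\partial_tp^h=\partial_xq(W^h)$. Hence $\partial_xv^h=p^h$. By induction, $v^h$ and $W_n-\bar W(t_n)$ lie in $L^1$.

**Lemma 3.1.** *For small $\varepsilon$ the scheme is defined for all $n$, and $\|W^h(t)\|_{BV}\le C$.*

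*Proof.* Let $\Upsilon_n=\max_{k\le n}\Upsilon(W_k)$. As long as Lemma 2.3 applies, the equation for $p^h$ gives
$$
\|p^h(t_{n+1})\|\le\|\psi_0'\|+Ct_{n+1}\Upsilon_n.
$$
The last term of (3.1) has $BV$ norm at most $Che^{-3t_n}(1+\|p^h(t_{n+1})\|)$. So
$$
\Upsilon_{n+1}\le\Upsilon_n+Che^{-3t_n}(1+t_{n+1}\Upsilon_n),
$$
with $C$ independent of $M$. Gronwall's inequality bounds $\Upsilon_n$ by a constant $C_1$ independent of $M$. Fix $M$ to be a large multiple of $1+C_1$, and then take $\varepsilon\le\varepsilon_0(M)$. The induction closes. ∎

Let $V=(\partial_xv^0,\partial_tv^0)$. By Duhamel's formula,
$$
V(t_{n+1})=P_hV(t_n)-\gamma_n,\qquad \gamma_n=\int_{t_n}^{t_{n+1}}P_{t_{n+1}-t}\big[8e^{\bar\phi}(e^{v^0}-1)e_2\big]\,dt.
$$
The mismatch between the perturbed and unperturbed sources is
$$
\Delta_n=E_n\big[\chi(v^h(t_{n+1}))-1\big]e_2-\gamma_n.
$$

**Lemma 3.2.** $\ \sum_{n\ge0}\|\Delta_n\|\le C\varepsilon$.

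*Proof.* Put
$$
D_n=W_n-\bar W(t_n)-V(t_n),\qquad d_n=\|v^h(t_n)-v^0(t_n)\|,\qquad \Sigma_n=\sum_{k<n}\|\Delta_k\|.
$$
Then $\|D_0\|\le C\varepsilon$, $d_0=0$, and
$$
D_{n+1}=P_hD_n+(S_h-P_h)W_n-\Delta_n.
$$
By (2.3) with $U=0$, the middle term has norm at most $C\varepsilon h$. Hence
$$
\|D_n\|\le C\varepsilon(1+t_n)+\Sigma_n.
$$

During one step $W^h$ and $V$ move by at most $Ch\le C\varepsilon$ in $L^1$. Also $q(W)=m+\varepsilon F_2$ and $\|W_n-\bar W(t_n)\|\le\|D_n\|+C$. The equation for $v^h$ therefore gives
$$
d_{n+1}\le d_n+Ch(\|D_n\|+\varepsilon).
$$

Finally, $e^{v^0}=\chi(v^0)$, $\ |e^{\bar u}-e^{\bar\phi}|\le C\varepsilon te^{-3t}$, and $\|P_ag-g\|\le Ca\,\mathrm{TV}(g)$. Together with Lemma 1.1 this gives
$$
\|\Delta_n\|\le Che^{-3t_n}\big(d_{n+1}+\varepsilon(1+t_n)^2\big).
$$

Combining the three bounds,
$$
\Sigma_{n+1}\le\Sigma_n+Che^{-3t_n}(1+t_n)^2(\varepsilon+\Sigma_n).
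$$
Gronwall's inequality finishes the proof. ∎

**Theorem 3.1.** *Assume (0.3). There are $\varepsilon_0,C>0$ such that for $\varepsilon\le\varepsilon_0$ the problem (0.1), (0.2) has an entropy solution on $\mathbb R\times[0,\infty)$ with $\|\nabla u(t)\|_{BV}\le C$. For all $t\ge0$,*
$$
\sup_x|u-\mathcal U^\varepsilon|+\|\partial_x(u-\mathcal U^\varepsilon)\|\le C\varepsilon,\tag{3.2}
$$
$$
\sup_x|u-\mathcal U|\le C(\varepsilon+\varepsilon^2t).\tag{3.3}
$$

*Proof.* We subtract from $W_n$ the transient part
$$
r(t)=V(t)-P_t\hat W+\bar W(t)-W_\infty.
$$
By Lemmas 1.1 and 1.2, $\|r(t)\|_{BV}\le Ce^{-3t}$. The functions $Z_n=W_n-r(t_n)$ satisfy $Z_0=W_\infty+\hat W+D_0$ and
$$
Z_{n+1}=S_h\big(Z_n+r(t_n)\big)-P_hr(t_n)-\Delta_n.
$$
By (2.3),
$$
\|Z_{n+1}-S_hZ_n\|\le C\varepsilon he^{-3t_n}+\|\Delta_n\|.
$$
These errors have sum $O(\varepsilon)$ by Lemma 3.2. The Lipschitz bound in (A) then gives
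$$
\|Z_n-S_{t_n}(W_\infty+\hat W)\|\le C\varepsilon\quad\text{for all } n.
$$
Taking first components and using Lemma 2.4, we obtain at $t=t_n$
$$
\Big\|\partial_x\Big(v^h-v^0-\sum_\pm\big[A^\varepsilon_\pm-A^0_\pm\big]\Big)\Big\|\le C\varepsilon.\tag{3.4}
$$
The function in parentheses vanishes at $x=-\infty$, so it is itself bounded by $C\varepsilon$.

Now let $h\to0$. The $v^h$ are uniformly Lipschitz. The $W^h$ are bounded in $BV$, and they are Lipschitz in time in $L^1_{loc}$ up to $O(h)$. By Helly's theorem a subsequence converges, for every $t$, to a pair $v,W$ with $\partial_xv=p$ and $\partial_tv=q(W)-\bar u'$.

The source steps form Riemann sums, and each changes an entropy by $-E_n\chi\,\partial_m\eta+O(E_n^2)$. So the limit satisfies (2.1) and the entropy inequalities, with $e^{\bar u}\chi(v)$ in place of $e^u$.

Both bounds obtained from (3.4) pass to the limit. Since $|A^\varepsilon_\pm|$ and $|A^0_\pm|$ are at most $\|B^0_\pm\|$, we get $|v|\le\ell$ for small $\varepsilon$. Hence $\chi(v)=e^v$, and $u=\bar u+v$ is an entropy solution. Lemma 1.2 now gives (3.2).

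The comparison principle for Hamilton–Jacobi equations gives $|A^\varepsilon_\pm-A_\pm|\le C\varepsilon\tau$. Together with the expansion of $q_\varepsilon$, this gives (3.3). ∎

**Remark.** The shocks of this solution also satisfy Liu's condition. Repeat the first step of the proof from a time $t_k$, taking for $r$ the sum of the later source terms transported by $P_t$. Then $\|r(t_n)\|_{BV}\le C(t_n-t_k)$. In the limit, (2.3) gives for every interval $I$
$$
\int_I|W(t+a)-S_aW(t)|\,dx\le Ca(a+|I|).
$$
So the blow-up of $W$ at a jump point is a trajectory of $S_t$, and (A) applies.

## 4. Smooth solution and its breaking time

Assume now, in addition to (0.3), that $\psi_0,\psi_1$ are smooth with bounded derivatives. Let $T_\varepsilon$ be the supremum of the times $T$ for which a smooth solution exists on $\mathbb R\times[0,T]$ with $u,\nabla u,\nabla^2u$ bounded. Put
$$
\omega=\sup_{s,\pm}\Big\{\pm\tfrac12\,\partial_s\big[H_\pm'(B^0_\pm(s))\big]\Big\},\qquad \tau_*=1/\omega.
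$$
The characteristics of (0.4) first cross at $\tau=\tau_*$. Since $B^0_\pm$ vanishes at infinity, $\omega\ge0$. Equality holds exactly when each $H_\pm$ is linear on the range of $B^0_\pm$.

The eigenvector fields of $f'$ are smooth $O(\varepsilon)$ perturbations of constant fields. So on bounded sets there are Riemann invariants $z_\pm=w_\pm+O(\varepsilon)$, smooth in $(W,\varepsilon)$. For smooth solutions,
$$
(\partial_t+\lambda_\pm\partial_x)z_\pm=e^uk_\pm(z),\qquad \lambda_\pm=\mp1-\varepsilon\Lambda_\pm(z),\qquad k_\pm=\mp4+O(\varepsilon).\tag{4.1}
$$
We add the equation $\partial_tu=q$. By the standard local theory [5, Ch. 4], a smooth solution continues as long as $u$, $z$ and $\partial_xz$ stay bounded, with $z$ in the domain of these coordinates.

**Lemma 4.1.** *For $t<T_\varepsilon$ the smooth solution coincides with the solution of Theorem 3.1.*

*Proof.* Entropies solve $\partial_{z_-}(\lambda_+\partial_{z_+}\eta)=\partial_{z_+}(\lambda_-\partial_{z_-}\eta)$. This is $\partial_{z_+}\partial_{z_-}\eta=0$ up to first-order terms with coefficients $O(\varepsilon)$. The Goursat problem with data $z_+^2+z_-^2$ on the axes therefore gives an entropy $O(\varepsilon)$-close to $w_+^2+w_-^2$ in $C^3$ on any fixed ball. It is uniformly convex.

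Let $\tilde u,\tilde W$ be the smooth solution. We use the relative entropy method of Dafermos and DiPerna [13, Ch. 5], with
$$
\mathcal E=\eta(W)-\eta(\tilde W)-\eta'(\tilde W)(W-\tilde W)+(u-\tilde u)^2.
$$
The sources contribute at most $C|W-\tilde W|\,(|W-\tilde W|+|u-\tilde u|)$. So on each strip $t\le T<T_\varepsilon$ we have $\partial_t\mathcal E+\partial_x\mathcal F\le C_T\mathcal E$, with a flux $|\mathcal F|\le C\mathcal E$. Integration over backward cones gives $\mathcal E=0$ as long as $\tilde W$ stays in the ball. We take the ball larger than the range of $W$, so by continuity $\tilde W$ never leaves it. ∎

In particular, for $t<T_\varepsilon$ we have $|\nabla u|\le C$, $e^u\le Ce^{-3t}$ and $|u-\phi|\le C\varepsilon(1+t)$.

We treat the family $+$; the other is symmetric. Let $X(t)$ be the characteristic with $X(0)=s$. The change of unknown in the next lemma goes back to Lax [14].

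**Lemma 4.2.** *Along $X(t)$, for $t<T_\varepsilon$ and uniformly in $s$,*
$$
\partial_xz_+=(1+O(\varepsilon))\,N/J+O(\varepsilon),\qquad |N|\le C,\qquad J>0,
$$
*where*
$$
J=1-\tfrac12\varepsilon t\,\partial_s\big[H_+'(B^0_+(s))\big]+O(\varepsilon+\varepsilon^2t).\tag{4.2}
$$

*Proof.* Put $w^0_\pm=(\partial_x\phi\pm\partial_t\phi)/2$. The characteristics are $s\mp t+O(\varepsilon t)$. Along them $e^u$ differs from $e^{\phi(s\mp t,t)}$ by $O(\varepsilon(1+t)e^{-3t})$. Integrating (4.1) along either family gives
$$
z_\pm=w^0_\pm(s\mp t,t)+O(\varepsilon)=B^0_\pm(s)\mp2+O(\varepsilon+e^{-3t}).\tag{4.3}
$$
Since $w^0_\pm$ is Lipschitz in $x$, it follows that $p=\partial_x\phi+O(\varepsilon(1+t))$.

The characteristic of the family $-$ through $(X(t),t)$ starts at $s'=s-2t+O(\varepsilon t)$. By Fubini's theorem,
$$
\int_0^T|B^0_-(s')|\,dt\le\|B^0_-\|+C\varepsilon T\,\mathrm{TV}(B^0_-).
$$
So for every smooth function $g(z,\varepsilon)$, along $X$,
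$$
\int_0^Tg\,dt=T\,g\big(B^0_+(s)-2,\ 2,\ 0\big)+O(1+\varepsilon T).\tag{4.4}
$$
On the simple wave of Lemma 2.4 we have $\lambda_+=-Q_+'$. Hence $\Lambda_+(B-2,2)=\frac12H_+'(B)$ at $\varepsilon=0$.

Differentiate (4.1) in $x$, and let a dot denote the derivative along $X$. With $\xi_\pm=\partial_xz_\pm$,
$$
\dot\xi_+=\varepsilon\,\xi_+\,(\xi_+\partial_{z_+}+\xi_-\partial_{z_-})\Lambda_++e^u\,(p+\xi_+\partial_{z_+}+\xi_-\partial_{z_-})k_+,
$$
$$
\dot z_-=e^uk_-+(\lambda_+-\lambda_-)\,\xi_-.
$$
Define $\alpha(z)$ and $\beta(z)$ by
$$
(\lambda_+-\lambda_-)\,\partial_{z_-}\alpha=-\varepsilon\alpha\,\partial_{z_-}\Lambda_+,\qquad
(\lambda_+-\lambda_-)\,\partial_{z_-}\beta=-\alpha\,\partial_{z_-}k_+,
$$
with $\alpha=1$ and $\beta=0$ at $z_-=0$. Then $\alpha-1$ and $\beta$ are $O(\varepsilon)$ in $C^1$. In the equation for $Y=\alpha\xi_++e^u\beta$ all terms containing $\xi_-$ cancel, leaving
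$$
\dot Y=\varepsilon aY^2+\varepsilon e^ubY+e^u(-4p+\varepsilon c),\qquad a=\alpha^{-1}\partial_{z_+}\Lambda_+,
$$
with bounded $b$ and $c$.

Put $J=\exp(-\varepsilon\int_0^taY\,dt')>0$ and $N=JY$. These satisfy the linear system
$$
\dot J=-\varepsilon aN,\qquad \dot N=\varepsilon e^ubN+e^u(-4p+\varepsilon c)J.
$$
Gronwall's inequality gives $|N|\le C$ and $|J-1|\le C\varepsilon t$. Hence
$$
\dot N=-4(e^\phi\partial_x\phi)(s-t,t)+O\big(\varepsilon(1+t)e^{-3t}\big).
$$
Integrating and using (1.1),
$$
N=\partial_xw^0_+(s-t,t)+O(\varepsilon)=(B^0_+)'(s)+O(\varepsilon+e^{-3t}).
$$
Substitute this into $J=1-\varepsilon\int_0^taN\,dt'$ and apply (4.4) with $g=a$. This gives (4.2). ∎

**Theorem 4.1.** *Let the data satisfy (0.3) and be smooth with bounded derivatives. Then, for small $\varepsilon$,*
$$
\Big|\frac1{\varepsilon T_\varepsilon}-\omega\Big|\le C\varepsilon .
$$
*Thus $T_\varepsilon=\tau_*/\varepsilon+O(1)$ if $\omega>0$, and $T_\varepsilon\ge c\varepsilon^{-2}$ if $\omega=0$. If $T_\varepsilon$ is finite, $\nabla^2u$ blows up at that time, and the solution of Theorem 3.1 continues $u$ beyond it. For every $\tau_0<\tau_*$,*
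$$
|u-\mathcal U|+|\nabla(u-\mathcal U)|\le C(\tau_0)\,\varepsilon,\qquad x\in\mathbb R,\quad 0\le t\le\tau_0/\varepsilon.
$$

*Proof.* By Lemma 4.2, the infimum of $J$ over all characteristics of both families is
$$
1-\varepsilon t\omega+O(\varepsilon+\varepsilon^2t).
$$
It is nonnegative for $t<T_\varepsilon$. Hence $1/(\varepsilon T_\varepsilon)\ge(\omega-C\varepsilon)/(1+C\varepsilon)$.

If $T_\varepsilon$ is finite, then $u$ and $z$ stay bounded up to $T_\varepsilon$, so $\partial_xz$ must be unbounded. Since $N$ is bounded, the infimum of $J$ cannot stay away from zero. Hence $1/(\varepsilon T_\varepsilon)\le(\omega+C\varepsilon)/(1-C\varepsilon)$, and this bound is trivial if $T_\varepsilon=\infty$. The lifespan estimate follows.

Now let $\varepsilon t\le\tau_0<\tau_*$. The bound for $u-\mathcal U$ is (3.3). Applying (4.4) with $g=\Lambda_+$ gives
$$
X(t)+t=s-\tfrac12\varepsilon t\,H_+'(B^0_+(s))+O(\varepsilon).
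$$
The function $\partial_sA_+$ is uniformly Lipschitz for $\tau\le\tau_0$, and it equals $B^0_+(s)$ at the point $s-\frac12\tau H_+'(B^0_+(s))$. So (4.3) and (1.1) give, at every point $(x,t)$,
$$
z_+=w^0_++\partial_sA_+(s^+,\varepsilon t)-B^0_+(s^+)+O(\varepsilon)=\tfrac12(\partial_x+\partial_t)\,\mathcal U+O(\varepsilon).
$$
The same argument applies to $z_-$. Since $z_\pm=\frac12(\partial_x\pm\partial_t)u+O(\varepsilon)$, the gradient bound follows. ∎
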